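\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Hm}{\mathcal{H}}

\begin{document}
\title[The Weinstock inequality in star-shaped domains]{The failure of the Weinstock inequality for star-shaped domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Weinstock inequality says that the ball maximizes the first Steklov eigenvalue for given boundary area. In $\R^n$, $n\ge3$, it is known for star-shaped mean convex domains. We show that mean convexity cannot be dropped: the inequality fails for smooth star-shaped domains in every dimension $n\ge 3$. We also find the exact threshold for the failure. Let $R$ be the radius of the ball with the same boundary area. The inequality holds for every Lipschitz domain whose boundary stays at distance at least $R/\sqrt{n-1}$ from its own barycenter, and no smaller constant works, even for star-shaped domains. The examples come from an approximation theorem, by which the Steklov problem on star-shaped domains can reproduce a prescribed mass density inside the ball. As an application, we obtain the optimal constant for star-shaped domains when $n\ge7$.
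\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Omega\subset\R^n$ be a bounded Lipschitz domain with outer normal $\nu$. The Steklov eigenvalues $0=\sigma_0(\Omega)<\sigma_1(\Omega)\le\sigma_2(\Omega)\le\cdots$ are the eigenvalues of
\begin{equation}
\left\{\begin{aligned}
\Delta u&=0 &&\text{in }\Omega,\\
u_\nu&=\sigma u &&\text{on }\p\Omega .
\end{aligned}\right.
\end{equation}
We write $B_r$ for the ball of radius $r$ centered at $0$, $B=B_1$ and $\Sp=\p B$. The area radius of $\Omega$ and the barycenter of its boundary are
\[
R(\Omega)=\Big(\frac{|\p\Omega|}{|\Sp|}\Big)^{\frac1{n-1}},\qquad
x_\Omega=\frac1{|\p\Omega|}\int_{\p\Omega}x .
\]

Weinstock \cite{W} proved that every simply connected planar domain satisfies
\begin{equation}\label{Wein}
\sigma_1(\Omega)R(\Omega)\le 1,
\end{equation}
with equality for discs. Brock \cite{Br} proved in all dimensions that the ball maximizes $\sigma_1$ for given volume, which is weaker than \eqref{Wein}.

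For $n\ge3$, Fraser--Schoen \cite{FS} found contractible domains which violate \eqref{Wein}. They remove a small concentric ball from $B$ and join the cavity to the exterior by a thin tunnel. Such domains are far from star-shaped.

On the positive side, Bucur--Ferone--Nitsch--Trombetti \cite{BFNT} proved \eqref{Wein} for convex domains in all dimensions, and conjectured it for star-shaped mean convex domains. Kwong--Wei \cite{KW} confirmed this by the inverse mean curvature flow. Recently Gao--Wei--Zhou \cite{GWZ} extended \eqref{Wein} to outward-minimizing domains.

In all these positive results for $n\ge3$ the mean curvature is nonnegative. In the plane no curvature condition is needed, since star-shaped domains are simply connected. In this paper we decide whether star-shapedness alone implies \eqref{Wein} for $n\ge3$. To our knowledge this was not known in any such dimension.

\subsection{Our main results}
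For a positive Lipschitz function $\rho$ on $\Sp$, let
\[
\Omega_\rho=\{r\omega:\ \omega\in\Sp,\ 0\le r<\rho(\omega)\}.
\]
We call $\Omega_\rho$ a \emph{smooth star-shaped domain} if $\rho\in C^\infty(\Sp)$. Then $x\cdot\nu>0$ on $\p\Omega_\rho$. There are two cases, according to how close $\p\Omega$ may come to $x_\Omega$.

\subsubsection{\textbf{Case 1:} below the threshold}

\begin{theorem}\label{main1}
Assume $n\ge3$ and $0<\kappa<1/\sqrt{n-1}$. There is a smooth star-shaped domain $\Omega\subset\R^n$ which contains the ball of radius $\kappa R(\Omega)$ centered at $x_\Omega$ and satisfies
\[
\sigma_1(\Omega)R(\Omega)>1 .
\]
Moreover, $|\Omega\triangle B|$ and $|R(\Omega)-1|$ can be taken arbitrarily small.
\end{theorem}

\subsubsection{\textbf{Case 2:} at or above the threshold}
Here no assumption on curvature or topology is needed.

\begin{theorem}\label{main2}
Assume $n\ge3$. Let $\Omega\subset\R^n$ be a bounded Lipschitz domain with
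\[
\operatorname{dist}(x_\Omega,\p\Omega)\ge \frac{R(\Omega)}{\sqrt{n-1}} .
\]
Then $\sum_{i=1}^n\sigma_i(\Omega)^{-1}\ge nR(\Omega)$. In particular \eqref{Wein} holds. In either inequality, equality holds only for balls.
\end{theorem}

Theorem \ref{main1} follows from an approximation result for the whole spectrum. We call $(D,\mu)$ a \emph{pair} if $D$ is a bounded Lipschitz domain and
\[
\mu=\theta\,\Hm^{n-1}|_{\p D}+\beta\,dx|_D
\]
with bounded measurable functions $\theta\ge1$ and $\beta\ge0$. The map $H^1(D)\to L^2(\mu)$ is compact, and the eigenvalues of the pair are
\begin{equation}\label{minmax}
\lambda_k(D,\mu)=\min_{\substack{E\subset H^1(D)\\ \dim E=k+1}}\ \max_{u\in E\setminus\{0\}}\frac{\int_D|\nabla u|^2}{\int u^2\,d\mu},\qquad k=0,1,\dots .
\end{equation}
For $\theta=1$ and $\beta=0$ these are the Steklov eigenvalues. On the unit ball we put $\mu_\beta=\Hm^{n-1}|_{\Sp}+\beta\,dx|_B$.

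\begin{theorem}\label{main3}
Assume $n\ge3$ and $0<a<b<1$. Let $\beta\ge0$ be continuous on $\overline B$ and vanish on $B_b$. There are smooth star-shaped domains $\Omega_j$ with $B_a\subset\Omega_j\subset B_2$ such that
\[
|\Omega_j\triangle B|\to0,\qquad \Hm^{n-1}|_{\p\Omega_j}\rightharpoonup\mu_\beta,\qquad
\sigma_k(\Omega_j)\to\lambda_k(B,\mu_\beta)\quad\text{for every }k .
\]
\end{theorem}

The idea of producing an interior density from the Steklov problem is due to Girouard--Henrot--Lagac\'e \cite{GHL} and Girouard--Karpukhin--Lagac\'e \cite{GKL}, who perforate the domain by small holes. A star-shaped domain has no holes, and whatever is removed from it must reach the outer boundary along rays. We therefore work on two scales. First we remove many thin radial needles. Their total area tends to zero, while their capacity is large enough to carry a mass of order one. Then we put the required area on the walls of the needles by much finer oscillations of the radial function. Boundary oscillations were used to create a Steklov weight by Bucur--Nahon \cite{BN}. Starlike domains with a fine angular structure also appear in the counterexample of Atar--Burdzy \cite{AB} to the hot spots conjecture.

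\subsection{Application to the optimal constant}
For $0\le s\le1$ define
\begin{equation}\label{Lam}
\begin{gathered}
\gamma(s)=\frac{(n-1)(1-s^n)}{n-1+s^n},\qquad
\Lambda(s)=\gamma(s)^{n-1}+\frac{n-1}{n-2}\big(s\gamma(s)\big)^{n-2},\\
W_n=\max_{0\le s\le 1}\Lambda(s)^{\frac1{n-1}} .
\end{gathered}
\end{equation}

\begin{theorem}\label{main4}
Assume $n\ge7$. The supremum of $\sigma_1(\Omega)R(\Omega)$ over smooth star-shaped domains $\Omega\subset\R^n$ equals $W_n>1$, and it is not attained.
\end{theorem}

\begin{remark}
The proof of the upper bound does not use star-shapedness, so for $n\ge7$ this assumption does not improve the constant at all. The interior density in the proof is a multiple of $|x|^{-2}$, the energy density of the map $x/|x|$. This density and the restriction $n\ge7$ occur in the work of Vinokurov \cite{V} on Steklov eigenvalues normalized by both volume and area. They go back to the stability of the equator map \cite{JK}. We do not determine the supremum for $3\le n\le6$.
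\end{remark}

\textbf{Organization of this paper.} In Section 2 we construct the approximating domains, establish uniform trace estimates on them and prove Theorem \ref{main3}. Theorem \ref{main1} and Theorem \ref{main2} are proved in Section 3. Section 4 contains the proof of Theorem \ref{main4}. Throughout, $m=n-1\ge2$.

\section{Constructing the approximating star-shaped domains}

For a function $u$ on a domain, $\tilde u$ denotes its extension by zero to $\R^n$. We say that the pairs $(D_j,\mu_j)$ \emph{converge} to the pair $(D,\mu)$ if the following two conditions hold.
\begin{enumerate}[(A)]
\item The domains $D_j$ lie in a fixed ball, $|D_j\triangle D|\to0$, and $\mu_j\rightharpoonup\mu$.
\item Suppose that, along a subsequence, $u_j\in H^1(D_j)$ and $\int_{D_j}|\nabla u_j|^2+\int u_j^2\,d\mu_j$ is bounded. Then there is $u\in H^1(D)$ such that, along a further subsequence, $\tilde u_j\to\tilde u$ in $L^2(\R^n)$ and
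\[
\int_D|\nabla u|^2\le\liminf\int_{D_j}|\nabla u_j|^2,\qquad
\int u_j^2\,d\mu_j\to\int u^2\,d\mu .
\]
\end{enumerate}
We need the following standard consequence of the min-max principle.

\begin{lemma}\label{conv}
If $(D_j,\mu_j)$ converges to $(D,\mu)$, then $\lambda_k(D_j,\mu_j)\to\lambda_k(D,\mu)$ for every $k$.
\end{lemma}

\begin{proof}
Let $\eta>0$. By density there is a $(k+1)$-dimensional space $E\subset C^\infty(\R^n)$ on which $\int u^2d\mu$ is positive definite and the quotient in \eqref{minmax} is at most $\lambda_k(D,\mu)+\eta$. By (A), the two quadratic forms of $(D_j,\mu_j)$ converge on $E$ to those of $(D,\mu)$. Hence $\limsup\lambda_k(D_j,\mu_j)\le\lambda_k(D,\mu)$.

Now pass to a subsequence along which $\lambda_k(D_j,\mu_j)$ tends to its lower limit $\lambda$. Let $u_j^0,\dots,u_j^k$ be the first $k+1$ eigenfunctions, orthonormal in $L^2(\mu_j)$. By (B) we may assume $\tilde u_j^i\to\tilde u^i$ in $L^2$, with $u^i\in H^1(D)$. For $c\in\R^{k+1}$, apply (B) to $\sum c_iu_j^i$. The limit must be $u=\sum c_iu^i$, so
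\[
\int u^2d\mu=|c|^2,\qquad \int_D|\nabla u|^2\le\lambda|c|^2 .
\]
Therefore $\lambda_k(D,\mu)\le\lambda$.
\end{proof}

\subsection{Boundary weights}
We first show that any bounded weight $\theta\ge1$ can be produced within the class of smooth radial graphs.

\begin{proposition}\label{rough}
Let $\rho$ be a positive Lipschitz function on $\Sp$, and let $\theta\ge1$ be bounded and measurable on $\p\Omega_\rho$. There are $\rho_j\in C^\infty(\Sp)$ with $\rho_j\to\rho$ uniformly such that $(\Omega_{\rho_j},\Hm^m|_{\p\Omega_{\rho_j}})$ converges to $(\Omega_\rho,\theta\Hm^m|_{\p\Omega_\rho})$.
\end{proposition}

\begin{proof}
The area element of $\p\Omega_\rho$ is $J_\rho\,d\omega$, where $J_\rho=\rho^{m-1}(\rho^2+|\nabla\rho|^2)^{1/2}$. Put $w(\omega)=\theta(\rho(\omega)\omega)J_\rho(\omega)$, so that $w\ge J_\rho$.

\textbf{Step 1.} \emph{There are smooth, uniformly Lipschitz $\rho_j$ such that $\rho_j\to\rho$ uniformly and $J_{\rho_j}\to w$ weakly-$*$ in $L^\infty(\Sp)$.}

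Let $\omega_n$ be the last coordinate on $\Sp$. Away from the two poles, let $T=\nabla\omega_n/|\nabla\omega_n|$ and
\[
M_\rho(\omega,A)=\frac1{2\pi}\int_0^{2\pi}\rho^{m-1}\big(\rho^2+|\nabla\rho+A\cos t\;T|^2\big)^{1/2}dt .
\]
This function is even and strictly convex in $A$. Also $M_\rho(\omega,0)=J_\rho$ and $M_\rho(\omega,A)\ge\rho^{m-1}(\frac2\pi |A|-|\nabla\rho|)$. Hence the equation $M_\rho(\omega,A(\omega))=w(\omega)$ defines almost everywhere a bounded measurable function $A\ge0$.

Choose smooth $\hat\rho_i\to\rho$ uniformly, with $\nabla\hat\rho_i\to\nabla\rho$ boundedly almost everywhere. Choose smooth $A_i$, vanishing near the poles, with $A_i\to A$ boundedly almost everywhere. Set
\[
\rho_{i,l}=\hat\rho_i+\frac{A_i\sin(l\omega_n)}{l\,|\nabla\omega_n|}.
\]
For fixed $i$ and $l\to\infty$, we have $\rho_{i,l}=\hat\rho_i+O(1/l)$ and
\[
\nabla\rho_{i,l}=\nabla\hat\rho_i+A_i\cos(l\omega_n)\,T+O(1/l).
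\]
Away from the poles $\omega_n$ is a coordinate, so periodic averaging gives $J_{\rho_{i,l}}\to M_{\hat\rho_i}(\cdot,A_i)$ weakly-$*$. As $i\to\infty$, these limits tend to $w$ boundedly almost everywhere. The weak-$*$ topology is metrizable on bounded sets, so $\rho_j=\rho_{j,l_j}$ works if $l_j$ grows fast enough.

\textbf{Step 2.} \emph{Convergence of the pairs.}

Condition (A) follows from Step 1. For (B), consider the maps $\Phi_j(x)=\rho_j(x/|x|)x$ and $\Phi(x)=\rho(x/|x|)x$. They are uniformly bi-Lipschitz on $\R^n$, and $\Phi_j^{-1}\to\Phi^{-1}$ locally uniformly. If $u_j$ is as in (B), then $v_j=u_j\circ\Phi_j$ is bounded in $H^1(B)$. Along a subsequence, $v_j\to v$ weakly in $H^1(B)$, and strongly in $L^2(B)$ and in $L^2(\Sp)$.

Put $u=v\circ\Phi^{-1}$. Then $\tilde u_j=\tilde v_j\circ\Phi_j^{-1}\to\tilde u$ in $L^2(\R^n)$. Every compact subset of $\Omega_\rho$ lies in $\Omega_{\rho_j}$ for large $j$, which gives the lower semicontinuity of the energy. Finally $v_j^2\to v^2$ in $L^1(\Sp)$, so
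\[
\int_{\p\Omega_{\rho_j}}u_j^2=\int_{\Sp}v_j^2J_{\rho_j}\longrightarrow\int_{\Sp}v^2w=\int_{\p\Omega_\rho}\theta u^2 .\qedhere
\]
\end{proof}

\subsection{The ball with needles removed}
Let $a,b,\beta$ be as in Theorem \ref{main3}, and fix $r_0\in(a,b)$. In the rest of this section $\delta>0$ is small and $C$ is independent of $\delta$. Let $d$ be the geodesic distance on $\Sp$. Choose a maximal $2\delta$-separated set $P\subset\Sp$, and let
\[
V_p=\{\omega\in\Sp:\ d(\omega,p)=d(\omega,P)\},\qquad p\in P .
\]
These cells partition $\Sp$ up to a null set, and $\#P\le C\delta^{-m}$. In geodesic polar coordinates $(t,\xi)$ around $p$, with $\xi\in S^{m-1}$, we have $V_p=\{t\le t_p(\xi)\}$, where $\delta\le t_p\le2\delta$.

We define the width $\varepsilon$ of the needles by
\begin{equation}\label{eps}
\varepsilon^{m-1}=\delta^{m+\frac12}.
\end{equation}
Thus $\varepsilon/\delta\to0$, and we assume $\varepsilon\le\delta/2$. Let
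\[
\rho_\delta(\omega)=\min\Big\{1,\ r_0+(1-r_0)\frac{d(\omega,P)}{\varepsilon}\Big\},\qquad D_\delta=\Omega_{\rho_\delta}.
\]
Then $B_{r_0}\subset D_\delta\subset B$. For $r_0<r<1$, the point $r\omega$ belongs to $D_\delta$ if and only if
\[
d(\omega,P)>\alpha(r):=\varepsilon\,\frac{r-r_0}{1-r_0}.
\]
The boundary of $D_\delta$ consists of the outer part $\Gamma_\delta=\{\omega\in\Sp:d(\omega,P)\ge\varepsilon\}$ and the walls
\[
N_\delta=\{r\omega:\ r_0\le r<1,\ d(\omega,P)=\alpha(r)\}.
\]
Let $\langle\varphi\rangle_{p,r}$ be the average of $\varphi(r\omega)$ over $\{\omega:d(\omega,p)=\alpha(r)\}$. The area element of each wall is $(r\sin\alpha)^{m-1}(1+r^2\alpha'^2)^{1/2}\,dr\,d\xi$. Hence for $\varphi\ge0$
\begin{equation}\label{wall}
\int_{N_\delta}\varphi\le C\sum_{p\in P}\int_{r_0}^1\alpha(r)^{m-1}\langle\varphi\rangle_{p,r}\,dr .
\end{equation}
In particular, by \eqref{eps},
\begin{equation}\label{small}
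|N_\delta|\le C\delta^{1/2},\qquad |\Sp\setminus\Gamma_\delta|+|B\setminus D_\delta|\le C(\varepsilon/\delta)^m .
\end{equation}

We move the mass $\beta\,dx$ onto the walls, sphere by sphere. Define measures $\pi_\delta$ and $\mu^\delta$ by
\[
\int\varphi\,d\pi_\delta=\sum_{p\in P}|V_p|\int_b^1\beta(rp)\langle\varphi\rangle_{p,r}\,r^m\,dr,\qquad
\mu^\delta=\Hm^m|_{\p D_\delta}+\pi_\delta .
\]
Since $\alpha\ge\varepsilon/C$ on $[b,1]$, we have $\mu^\delta=\theta_\delta\Hm^m|_{\p D_\delta}$, where $\theta_\delta\ge1$ is bounded for each fixed $\delta$.

\subsection{Trace estimates}
The main point is that the values of a function on the thin walls are close to its values in the surrounding cells. We start with one cell on one sphere.

\begin{lemma}\label{cell}
Let $p\in P$, $0<\alpha\le\delta/2$ and $U=\{\omega\in V_p:d(\omega,p)>\alpha\}$. Let $\langle\cdot\rangle$ denote the average over $\{d(\cdot,p)=\alpha\}$. For every smooth function $h$ on $\Sp$,
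\begin{equation}\label{cellest}
\bigg|\langle h^2\rangle^{1/2}-\Big(\frac1{|U|}\int_Uh^2\Big)^{1/2}\bigg|^2\le C\delta^{\frac12}\alpha^{\frac32-m}\int_U|\nabla h|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\bar h$ be the average of $h$ over the annulus $\{\delta/2<t<\delta\}\subset U$, and set
\[
Z(\xi)=\frac2\delta\int_{\delta/2}^\delta|h(t,\xi)-\bar h|^2dt,\qquad
E(\xi)=\int_\alpha^{t_p(\xi)}|\p_th|^2\,t^{m-1}dt .
\]
The annulus is connected because $m\ge2$. The Poincar\'e inequality on it gives the first of the bounds
\[
\int Z\,d\xi\le C\delta^{2-m}\int_U|\nabla h|^2,\qquad \int E\,d\xi\le C\int_U|\nabla h|^2 ,
\]
and the second is clear. For $\alpha\le t\le t_p(\xi)$ and $\delta/2<t'<\delta$, the Cauchy--Schwarz inequality yields
\[
|h(t,\xi)-h(t',\xi)|^2\le E(\xi)\int_{t/4}^{2\delta}\tau^{1-m}d\tau\le C\delta^{\frac12}t^{\frac32-m}E(\xi).
\]
Here we used $\tau^{1-m}\le(2\delta)^{1/2}\tau^{1/2-m}$. Averaging in $t'$, we get
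\[
|h(t,\xi)-\bar h|^2\le C\delta^{\frac12}t^{\frac32-m}E(\xi)+2Z(\xi).
\]
We first take $t=\alpha$ and integrate in $\xi$. We then integrate the same inequality over $U$, whose measure is comparable to $\delta^m$. Since $\delta^{2-m}\le\delta^{1/2}\alpha^{3/2-m}$, this gives
\[
\langle|h-\bar h|^2\rangle+\frac1{|U|}\int_U|h-\bar h|^2\le C\delta^{\frac12}\alpha^{\frac32-m}\int_U|\nabla h|^2 .
\]
Now compare both square roots in \eqref{cellest} with $|\bar h|$ by the triangle inequality.
\end{proof}

Let $U_{p,r}=\{\omega\in V_p:d(\omega,p)>\alpha(r)\}$. For $\omega\in V_p$ define
\[
\beta_\delta(r\omega)=\beta(rp)\frac{|V_p|}{|U_{p,r}|}\quad\text{if }b\le r<1,\qquad \beta_\delta=0\quad\text{in }B_b .
\]
Then $\beta_\delta\to\beta$ in $L^\infty(B)$ as $\delta\to0$.

\begin{proposition}\label{trace}
For every $u\in H^1(D_\delta)$ and $0<t<1/2$,
\begin{gather}
\int_{N_\delta}u^2\le C\delta^{1/2}\int_{D_\delta}\big(u^2+|\nabla u|^2\big),\label{t1}\\
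\bigg|\Big(\int u^2d\pi_\delta\Big)^{1/2}-\Big(\int_{D_\delta}\beta_\delta u^2\Big)^{1/2}\bigg|^2\le C\varepsilon^{1/2}\int_{D_\delta}|\nabla u|^2,\label{t2}\\
\bigg|\int_{\Gamma_\delta}u^2-\frac1t\int_{\Gamma_\delta}\int_{1-t}^1u(r\omega)^2\,dr\,d\omega\bigg|\le C\|u\|_{L^2(D_\delta\setminus B_{1-t})}\|\nabla u\|_{L^2(D_\delta)} .\label{t3}
\end{gather}
\end{proposition}

\begin{proof}
Since $D_\delta$ is a Lipschitz domain, we may assume $u\in C^\infty(\R^n)$. We apply Lemma \ref{cell} to $h(\omega)=u(r\omega)$ and $\alpha=\alpha(r)\le\varepsilon$. It gives
\[
\alpha^{m-1}\langle u^2\rangle_{p,r}\le C\varepsilon^{m-1}\delta^{-m}\int_{U_{p,r}}h^2+C(\delta\varepsilon)^{1/2}\int_{U_{p,r}}|\nabla h|^2 .
\]
Summing over $p$ and integrating in $r$, we obtain \eqref{t1} from \eqref{eps} and \eqref{wall}.

The two square roots in \eqref{t2} are the $L^2$ norms of the two terms on the left of \eqref{cellest}, taken on $P\times[b,1]$ with the measure $|V_p|\beta(rp)r^m\,dr$. On this set $\alpha\ge\varepsilon/C$. By the triangle inequality, the left side of \eqref{t2} is at most
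\[
C\delta^{m+\frac12}\varepsilon^{\frac32-m}\int_{D_\delta}|\nabla u|^2=C\varepsilon^{1/2}\int_{D_\delta}|\nabla u|^2 .
\]

Finally, if $\omega\in\Gamma_\delta$, then $r\omega\in D_\delta$ for all $0\le r<1$. For $1-t<r<1$ we have
\[
|u(\omega)^2-u(r\omega)^2|\le2\int_{1-t}^1\big(|u||\nabla u|\big)(r'\omega)\,dr' .
\]
Averaging in $r$ and integrating over $\Gamma_\delta$ proves \eqref{t3}.
\end{proof}

\subsection{Passing to the limit}

\begin{proposition}\label{needle}
If $\delta_j\to0$, then $(D_{\delta_j},\mu^{\delta_j})$ converges to $(B,\mu_\beta)$.
\end{proposition}

\begin{proof}
For simplicity we write $D_j,N_j,\Gamma_j,\pi_j$. By uniform continuity, $\pi_j\rightharpoonup\beta\,dx|_B$. Together with \eqref{small}, this proves (A).

Let $u_j$ be as in (B). In particular $\int_{\p D_j}u_j^2\le C$. The functions $\tilde u_j$ and $\tilde u_j^2$ belong to $BV(\R^n)$, and
\begin{equation}\label{BV}
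D\tilde u_j=\nabla u_j\,dx|_{D_j}-u_j\nu\,\Hm^m|_{\p D_j}.
\end{equation}
By H\"older's inequality and the Sobolev inequality in $BV(\R^n)$,
\[
\|\tilde u_j\|_{L^2}^2\le C\|\tilde u_j^2\|_{L^{n/(n-1)}}\le C\Big(\|\tilde u_j\|_{L^2}\|\nabla u_j\|_{L^2(D_j)}+\int_{\p D_j}u_j^2\Big).
\]
Hence $\tilde u_j$ is bounded in $L^{2n/(n-1)}$. The areas $|\p D_j|$ are bounded, so by \eqref{BV} it is also bounded in $BV$. Thus a subsequence converges in $L^2(\R^n)$ to $\tilde u$, for some $u\in L^2(B)$.

Inside $B$, the singular part of \eqref{BV} has mass $\int_{N_j}|u_j|\le C|N_j|^{1/2}\to0$. So the distributional gradient of $u$ in $B$ is the weak $L^2$ limit of $\nabla u_j\,1_{D_j}$. Therefore $u\in H^1(B)$ and
\[
\int_B|\nabla u|^2\le\liminf\int_{D_j}|\nabla u_j|^2 .
\]

By \eqref{t1} and \eqref{t2}, $\int_{N_j}u_j^2\to0$ and $\int u_j^2\,d\pi_j\to\int_B\beta u^2$. By \eqref{t3} and \eqref{small},
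\[
\limsup_{j\to\infty}\bigg|\int_{\Gamma_j}u_j^2-\frac1t\int_{\Sp}\int_{1-t}^1u(r\omega)^2\,dr\,d\omega\bigg|\le C\|u\|_{L^2(B\setminus B_{1-t})}.
\]
Letting $t\to0$ gives $\int_{\Gamma_j}u_j^2\to\int_{\Sp}u^2$. This proves (B).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Take $\delta_j\to0$. For each $j$, apply Proposition \ref{rough} to $\rho_{\delta_j}$ and $\theta_{\delta_j}$. Since $a<r_0\le\rho_{\delta_j}\le1$, Lemma \ref{conv} provides a smooth star-shaped domain $\Omega_j$ with $B_a\subset\Omega_j\subset B_2$, $|\Omega_j\triangle D_{\delta_j}|<1/j$ and
\[
|\sigma_k(\Omega_j)-\lambda_k(D_{\delta_j},\mu^{\delta_j})|<1/j\qquad\text{for all }k\le j .
\]
We may also require that $\Hm^m|_{\p\Omega_j}$ is within $1/j$ of $\mu^{\delta_j}$ in the bounded Lipschitz distance. The theorem now follows from Proposition \ref{needle} and Lemma \ref{conv}.
\end{proof}

\section{Proof of Theorem \ref{main1} and Theorem \ref{main2}}

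\subsection{The counterexamples}
An eigenfunction for $\lambda_1(B,\mu_\beta)$ has zero mean with respect to $\mu_\beta$, so adding a constant to it does not decrease its $L^2(\mu_\beta)$ norm. Hence
\begin{equation}\label{lower}
\lambda_1(B,\mu_\beta)\ge\inf\bigg\{\frac{\int_B|\nabla u|^2}{\int u^2d\mu_\beta}:\ u\in H^1(B)\setminus\{0\},\ \int_{\Sp}u=0\bigg\}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main1}]
Fix $\kappa<a<b<1/\sqrt m$. Let $\beta\ge0$ be a nonzero continuous radial function with compact support in $\{b<|x|<1/\sqrt m\}$. Put
\[
q_0=\frac1{|\Sp|}\int_B\beta,\qquad q_2=\frac1{|\Sp|}\int_B\beta|x|^2 .
\]
Then $q_2<q_0/m$, and we fix $\eta>0$ with $(1+\eta)q_2<q_0/m$. We use the density $\tau\beta$ with $\tau>0$ small.

Let $u\in H^1(B)$ with $\int_{\Sp}u=0$. Write $u=\ell+v$, where $\ell$ is linear and $v|_{\Sp}$ is orthogonal to all affine functions. This decomposition is orthogonal both in $L^2(\Sp)$ and for the Dirichlet integral. Expansion in spherical harmonics, radial symmetry and the Poincar\'e inequality give
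\begin{align*}
\int_{\Sp}\ell^2&=\int_B|\nabla\ell|^2, & \int_{\Sp}v^2&\le\frac12\int_B|\nabla v|^2,\\
\int_B\beta\ell^2&=q_2\int_B|\nabla\ell|^2, & \int_B\beta v^2&\le C_0\int_B|\nabla v|^2 .
\end{align*}
Since $u^2\le(1+\eta)\ell^2+(1+\eta^{-1})v^2$, we obtain
\[
\int u^2d\mu_{\tau\beta}\le\big(1+\tau(1+\eta)q_2\big)\int_B|\nabla\ell|^2+\Big(\frac12+\tau(1+\eta^{-1})C_0\Big)\int_B|\nabla v|^2 .
\]
For small $\tau$ the second coefficient is less than $1$, and \eqref{lower} yields
\[
\lambda_1(B,\mu_{\tau\beta})\ge\frac1{1+\tau(1+\eta)q_2}.
\]
The total mass of $\mu_{\tau\beta}$ is $|\Sp|R_\tau^m$, where
\[
R_\tau=(1+\tau q_0)^{1/m}=1+\frac{\tau q_0}m+O(\tau^2).
\]
By the choice of $\eta$, for all small $\tau>0$ we have
\[
\lambda_1(B,\mu_{\tau\beta})R_\tau>1,\qquad \kappa R_\tau<a .
\]

Let $\Omega_j$ be the domains given by Theorem \ref{main3} for the density $\tau\beta$. The weak convergence of the area measures gives $R(\Omega_j)\to R_\tau$ and $x_{\Omega_j}\to0$. So for large $j$ we have $\sigma_1(\Omega_j)R(\Omega_j)>1$, and the ball of radius $\kappa R(\Omega_j)$ centered at $x_{\Omega_j}$ lies in $B_a\subset\Omega_j$. The last assertion follows by taking $\tau$ small and then $j$ large.
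\end{proof}

\subsection{The inequality at the threshold}
We use a weighted isoperimetric inequality of the type studied by Betta--Brock--Mercaldo--Posteraro \cite{BBMP} and used in \cite{Br}. The weights below vanish near the origin, which is what brings the boundary area into the estimate.

\begin{lemma}\label{calib}
Let $w\ge0$ be locally Lipschitz on $[0,\infty)$ and vanish near $0$. Let $e(|x|)$ be locally integrable on $\R^n$. Assume that
\[
c(r)=w'(r)+\frac mrw(r)-e(r)
\]
is negative almost everywhere on $(0,1)$ and positive almost everywhere on $(1,\infty)$. Then every bounded Lipschitz domain satisfies
\[
\int_{\p\Omega}w(|x|)-\int_\Omega e(|x|)\ge|\Sp|\,w(1)-\int_Be(|x|),
\]
with equality only if $\Omega=B$.
\end{lemma}

\begin{proof}
Apply the divergence theorem to the field $w(|x|)x/|x|$. It shows that the left side is at least $\int_\Omega c(|x|)$, and that the right side equals $\int_Bc(|x|)$. The difference of these two integrals is $\int_{\Omega\triangle B}|c(|x|)|$.
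\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
We may assume $R(\Omega)=1$ and $x_\Omega=0$. Take $w=(r^2-1/m)_+$ and $e=n$. Then $c=-n$ for $r<1/\sqrt m$, and
\[
c(r)=(m+2)r-\frac1r-n\qquad\text{for }r>1/\sqrt m .
\]
The last expression is increasing and vanishes at $r=1$, so Lemma \ref{calib} applies. By assumption $w(|x|)=|x|^2-1/m$ on $\p\Omega$, and $|\p\Omega|=|\Sp|=n|B|$. The lemma therefore gives
\begin{equation}\label{moment}
\int_{\p\Omega}|x|^2\ge n|\Omega|,
\end{equation}
with equality only if $\Omega=B$.

Let $\varphi_0,\varphi_1,\dots$ be the Steklov eigenfunctions. After an orthogonal change of coordinates, the matrix $\big(\int_{\p\Omega}x_i\varphi_j\big)_{1\le i,j\le n}$ is upper triangular. Then $x_i$ is orthogonal to $\varphi_0,\dots,\varphi_{i-1}$ on $\p\Omega$, so
\[
\sigma_i(\Omega)\int_{\p\Omega}x_i^2\le|\Omega| .
\]
Dividing by $\sigma_i(\Omega)|\Omega|$, summing over $i$ and using \eqref{moment}, we get $\sum_{i=1}^n\sigma_i(\Omega)^{-1}\ge n$. Equality forces $\Omega=B$.
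\end{proof}

\section{The optimal constant for star-shaped domains}

In \eqref{Lam} we have $\Lambda(1)=0$, and $\Lambda(s)=1+\frac m{m-1}s^{m-1}+O(s^{m+1})$ as $s\to0$. So $W_n>1$, and the maximum is attained at some $s\in(0,1)$. We fix this $s$ and write $\gamma=\gamma(s)$. Define
\[
f(r)=\begin{cases}1,&0\le r\le s,\\[2pt] \dfrac1n\Big(\dfrac{mr}s+\dfrac{s^m}{r^m}\Big),&r\ge s,\end{cases}
\qquad\quad
\beta_*(x)=\frac{m}{\gamma|x|^2}\,1_{B_s}(x).
\]
Then $f$ is $C^1$, $f\ge1$, and
\begin{equation}\label{ode}
(r^mf')'=mr^{m-2}f\quad\text{for }r>s,\qquad f'(s)=0,\qquad f'(1)=\gamma f(1).
\end{equation}
We also set
\begin{equation}\label{Astar}
A_*=|\Sp|+\int_B\beta_*=|\Sp|\Big(1+\frac{ms^{m-1}}{(m-1)\gamma}\Big),\qquad\text{so that}\qquad \gamma\Big(\frac{A_*}{|\Sp|}\Big)^{1/m}=W_n .
\end{equation}
Theorem \ref{main4} is a consequence of the next two propositions.

\begin{proposition}
Assume $n\ge7$. The supremum of $\sigma_1(\Omega)R(\Omega)$ over smooth star-shaped domains is at least $W_n$.
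\end{proposition}

\begin{proof}
We claim that every $u\in C^\infty(\overline B)$ with $\int_{\Sp}u=0$ satisfies
\begin{equation}\label{claim}
\int_B|\nabla u|^2\ge\gamma\int_{\Sp}u^2+m\int_{B_s}\frac{u^2}{|x|^2}.
\end{equation}
Write $u=u_0+v$, where $u_0$ is radial and $v$ has zero mean on each sphere $\p B_r$. All three integrals split, so we treat $u_0$ and $v$ separately.

The function $u_0$ vanishes on $\Sp$. Since $m\le(n-2)^2/4$ for $n\ge7$, Hardy's inequality gives \eqref{claim} for $u_0$.

For $v$, the Poincar\'e inequality on spheres gives
\[
\int_B|\nabla v|^2\ge\int_B\Big(v_r^2+\frac m{r^2}v^2\Big).
\]
The integral over $B_s$ controls the last term in \eqref{claim}. On each ray, \eqref{ode} and an integration by parts yield
\[
\int_s^1\Big(v_r^2+\frac m{r^2}v^2\Big)r^m\,dr=\gamma\,v^2|_{r=1}+\int_s^1\Big(v_r-\frac{f'}fv\Big)^2r^m\,dr .
\]
This proves \eqref{claim}.

Let $\beta$ be continuous on $\overline B$, vanish near $0$, and satisfy $0\le\beta\le\beta_*$. By \eqref{claim}, density and \eqref{lower}, we have $\lambda_1(B,\mu_\beta)\ge\gamma$. By Theorem \ref{main3}, the supremum is at least $\gamma(\mu_\beta(\overline B)/|\Sp|)^{1/m}$. We let $\beta$ increase to $\beta_*$ and use \eqref{Astar}.
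\end{proof}

\begin{proposition}
Every smooth star-shaped domain satisfies $\sigma_1(\Omega)R(\Omega)<W_n$.
\end{proposition}

\begin{proof}
We check the hypothesis of Lemma \ref{calib} for
\[
w=\gamma(f^2-1),\qquad e=f'^2+\frac m{r^2}f^2 .
\]
The function $e(|x|)$ is locally integrable because $n\ge3$. On $(0,s)$ we have $c=-m/r^2<0$. For $r>s$, write $f=a_1r+a_2r^{-m}$. Then $e=na_1^2+mna_2^2r^{-2n}$ is decreasing, and
\[
\frac1\gamma\Big(w'+\frac mrw\Big)'=(m+2)a_1^2-2ma_1a_2r^{-n}+m(2m+1)a_2^2r^{-2n}+\frac m{r^2}>0 .
\]
So $c$ is strictly increasing on $(s,\infty)$, and it remains to show that $c(1)=0$.

We have
\[
f(1)=\frac{m+s^n}{ns},\qquad f'(1)=\frac{m(1-s^n)}{ns},\qquad \frac{\gamma'(s)}{\gamma(s)}=-\frac{n^2s^m}{(1-s^n)(m+s^n)} .
\]
The equation $\Lambda'(s)=0$ reads $(\gamma+s^{m-1})\gamma'/\gamma+s^{m-2}=0$. It is equivalent to
\[
f(1)f'(1)=m(\gamma+s^{m-1}).
\]
At $r=1$ we also have $f'+mf=m/s$ and $f'-f=-s^m$. Using $f'(1)=\gamma f(1)$, we find
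\[
c(1)=\big[(f'+mf)(f'-f)+ff'\big]_{r=1}-m\gamma=-ms^{m-1}+m(\gamma+s^{m-1})-m\gamma=0 .
\]

By \eqref{ode}, $\int_Be=|\Sp|\big(\frac m{m-1}s^{m-1}+\gamma f(1)^2\big)$. So the right side in Lemma \ref{calib} equals $-\gamma A_*$.

Now scale $\Omega$ so that $|\p\Omega|=A_*$, and let $G(r)=\int_0^rf$. The function $y\mapsto\int_{\p\Omega}G(|x-y|)$ is $C^1$ and tends to infinity as $|y|\to\infty$. Translate $\Omega$ so that its minimum is attained at $y=0$. Then the components of $F(x)=f(|x|)x/|x|$ have zero mean on $\p\Omega$. They belong to $H^1(\Omega)$, and $|\nabla F|^2=e$. Hence
\[
\sigma_1(\Omega)\int_{\p\Omega}f^2\le\int_\Omega e .
\]
Since $A_*>|\Sp|$, we have $\Omega\ne B$, and Lemma \ref{calib} gives
\[
\gamma\int_{\p\Omega}f^2-\gamma A_*-\int_\Omega e>-\gamma A_* .
\]
Thus $\sigma_1(\Omega)<\gamma$, and \eqref{Astar} completes the proof.
\end{proof}

\end{document}
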